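\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of the Hong--Qian theorem]
{A short proof of the Hong--Qian theorem on the least common multiple of
consecutive quadratic progression terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a positive integer and let $f\in\Z[x]$ have degree two. Hong and Qian
decided when the quotient
$g_{k,f}(n)=\prod_{i=0}^k|f(n+i)|/\lcm_{0\le i\le k}\{f(n+i)\}$ is eventually
periodic, and found its smallest period. We give a short proof of their theorem.
The number of roots of a congruence in the interval $[n,n+k]$ can drop, as $n$
increases by one, only if $n$ is a root. A period that is too small would therefore
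produce more residue classes of roots than a quadratic congruence has. This
determines the local periods at all primes, including $2$ and the divisors of the
discriminant, by a single argument. We also recover the asymptotic formula for
$\log\lcm_{0\le i\le k}\{f(n+i)\}$.
\end{abstract}

\maketitle

\section{\bf Introduction and statement of the results}

Least common multiples of consecutive integers have been a tool in prime number
theory since Chebyshev \cite{Ch}. Elementary bounds for $\lcm_{1\le i\le n}\{i\}$
are due to Hanson \cite{Ha} and Nair \cite{N}. Asymptotic formulas for the least
common multiple of the first $n$ terms of a progression were found by Bateman, Kalb
and Stenger \cite{BKS} in the linear case and by Cilleruelo \cite{Ci} in the
quadratic case.

When the number of terms is fixed and the first term moves, one is led to periodic
functions. For a positive integer $k$ and a nonzero $f\in\Z[x]$, put
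\begin{equation}\label{g}
g_{k,f}(n):=\frac{\prod_{i=0}^k|f(n+i)|}{\lcm_{0\le i\le k}\{f(n+i)\}}
\end{equation}
for all positive integers $n$ at which the numerator is nonzero. We call $g_{k,f}$
{\it eventually periodic} if there is a positive integer $P$ with
$g_{k,f}(n+P)=g_{k,f}(n)$ for all large $n$. The least such $P$ is the {\it smallest
period} $P_{k,f}$. For $f(x)=x$, Farhi \cite{F} found the period $k!$, Hong and Yang
\cite{HY} reduced it to $L_k:=\lcm_{1\le i\le k}\{i\}$, and Farhi and Kane \cite{FK}
computed $P_{k,f}$. Linear polynomials were treated by Hong and Qian \cite{HQ1} and
by Ji and Ji \cite{JJ}, and $x^2+1$ by Qian, Tan and Hong \cite{QTH}. Hong and Qian
\cite{HQ2} then settled all quadratic polynomials. In arbitrary degree, $g_{k,f}$ is
eventually periodic exactly when no two roots of $f$ differ by one of $1,\dots,k$;
see \cite{JJ} for the sufficiency, and Dubickas \cite{Du} for the criterion and for
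some examples of smallest periods. Recently Huang and Yang \cite{HuY} solved a
version of the linear problem that involves a multiplicative function.

Our purpose is to simplify the proof of the theorem of \cite{HQ2}. Its statement
needs some notation. Let $f(x)=ax^2+bx+c$ and $D:=b^2-4ac$. Multiplying $f$ by a
nonzero integer $d$ multiplies $g_{k,f}$ by $|d|^k$ and leaves $D/a^2$ unchanged. So
we lose nothing by assuming throughout that
\[
a\ge1\quad\text{and}\quad\gcd(a,b,c)=1.
\]
The proof in \cite{HQ2} makes the same normalization, and the formula for the period
has to be applied to the normalized polynomial (see Example \ref{ex2}).

For a prime $p$, let $\Z_p$ be the ring of $p$-adic integers and $\nu_p$ the $p$-adic
valuation, with $\nu_p(0)=\infty$. Put $\ell_p:=\nu_p(L_k)$, so that
$p^{\ell_p}\le k<p^{\ell_p+1}$. Put $s_2:=\lfloor\nu_2(D)/2\rfloor$, and
$s_p:=\lceil\nu_p(D)/2\rceil$ for odd $p$; these are infinite if $D=0$. We sort the
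primes into five types:
\[
\begin{array}{rl}
\text{I.}& p\mid a\text{ and }p\mid b;\\
\text{II.}& p\mid a\text{ and }p\nmid b;\\
\text{III.}& p\nmid a\text{ and }k<p^{s_p};\\
\text{IV.}& p\nmid a,\ k\ge p^{s_p}\text{ and $D$ is not a square in }\Z_p;\\
\text{V.}& p\nmid a,\ k\ge p^{s_p}\text{ and $D$ is a square in }\Z_p.
\end{array}
\]
Recall from \cite[Ch.~II, \S3.3]{S} that $D\ne0$ is a square in $\Z_2$ if and only if
$D/4^{s_2}\equiv1\pmod 8$. For odd $p$, it is a square in $\Z_p$ if and only if
$\nu_p(D)$ is even and $D/p^{\nu_p(D)}$ is a quadratic residue modulo $p$. In
\cite{HQ2} the conditions are written out in this way. Now let
$B_k:=\lcm_{1\le i\le k}\{i(a^2i^2-D)\}$. When $B_k\ne0$, define
\begin{equation}\label{A}
A_k:=\frac{B_k}{\displaystyle\xi_2
\prod_{p\ne2,\ p\mid\gcd(a,b)}p^{\nu_p(B_k)}
\prod_{p\nmid2aD,\ (\frac Dp)=-1}p^{\nu_p(B_k)}
\prod_{p\nmid2a,\ p\mid D}\eta_p},
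\end{equation}
where $(\frac{\cdot}{p})$ is the Legendre symbol,
\begin{equation}\label{xi}
\xi_2:=\begin{cases}
1&\text{if $2$ has type II and }\nu_2(k+1)<\nu_2(B_k),\\
2^{2\ell_2}&\text{if $2$ has type III and }\nu_2(k+1)<\ell_2,\\
2^{\nu_2(B_k)-s_2}&\text{if $2$ has type IV and }\nu_2(k+1)<s_2,\\
2^{\nu_2(D)+1}&\text{if $2$ has type V},\\
2^{\nu_2(B_k)}&\text{otherwise,}
\end{cases}
\end{equation}
and
\begin{equation}\label{eta}
\eta_p:=\begin{cases}
p^{2\ell_p}&\text{if $p$ has type III and }\nu_p(k+1)<\ell_p,\\
p^{\nu_p(B_k)-s_p}&\text{if $p$ has type IV and }\nu_p(k+1)<s_p,\\
p^{\nu_p(D)}&\text{if $p$ has type V and }\nu_p(k+1)<\nu_p(B_k)-\nu_p(D),\\
p^{\nu_p(B_k)}&\text{otherwise.}
\end{cases}
\end{equation}
Finally, let $\mathcal R$ be the set of odd primes $p$ such that either $p\mid a$ and
$p\nmid b$, or $p\nmid aD$ and $(\frac Dp)=1$.

\begin{thm}[{\cite[Theorem 1.2]{HQ2}}]\label{main}
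The condition $D\notin\{a^2i^2:1\le i\le k\}$ is necessary and sufficient for
$g_{k,f}$ to be eventually periodic. When it holds, at most one prime
$p\in\mathcal R$ satisfies $\nu_p(k+1)\ge\nu_p(A_k)\ge1$. One has
$P_{k,f}=A_k/p^{\nu_p(A_k)}$ if there is such a prime $p$, and $P_{k,f}=A_k$ if there
is none.
\end{thm}

The second result of \cite{HQ2} follows quickly, and we include it for completeness.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{HQ2}}]\label{asym}
As $n\to\infty$, one has $\log\lcm_{0\le i\le k}\{f(n+i)\}=C\log n+O(1)$. Here
$C=k+i_0+1$ if $D=a^2i_0^2$ for an integer $i_0$ with $1\le i_0\le k$, and $C=2k+2$
otherwise.
\end{thm}

The only earlier proof of the period formula that we know is the original one. It
lists the roots of $f$ modulo prime powers and studies the minimal distance between
them. It then constructs, case by case, an integer at which a smaller candidate period
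fails. We replace the minimal distances and these constructions by Lemma \ref{drop},
and we describe the roots for $p=2$ and for odd $p$ together. Apart from the
description of $p$-adic squares above, we use only Gauss's lemma and Hensel's lemma.
The latter says that if $\alpha\in\Z_p$ and $\nu_p(f(\alpha))>2\nu_p(f'(\alpha))$,
then $f$ has a root in $\Z_p$ \cite[Ch.~II, \S2.2]{S}.

Several steps come from earlier work, although we prove all that we use. Formula
\eqref{levels} and the uniqueness of the exceptional prime go back to Farhi and Kane
\cite{FK}. The reduction to the last nonzero term of \eqref{levels} appears in
\cite[Theorem 1.5]{JJ} and in \cite{HQ2}. The closest relative of Lemma \ref{drop} is
\cite[Lemma 2.2]{HuY}, where first differences give the period of the counting
function of a single residue class. Lemma \ref{nec} and the deduction of Theorem
\ref{asym} follow \cite{HQ2}.

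Section 2 reduces the problem to counting and contains the key lemma. Section 3
describes the roots of $f$ modulo prime powers, and Section 4 determines the local
periods. Theorem \ref{main} is proved and illustrated in Section 5, and Theorem
\ref{asym} is proved in Section 6.

\section{\bf A counting lemma and a necessary condition for periodicity}

For $S\subseteq\Z$ and $n\in\Z$, define
\[
h_S(n):=\max\big(0,\ \#(S\cap[n,n+k])-1\big).
\]
Fix a prime $p$ and write $\nu,\ell,s$ for $\nu_p,\ell_p,s_p$. For $e\ge1$, let
$S_e:=\{m\in\Z:p^e\mid f(m)\}$. The valuation of the numerator of \eqref{g} is
$\sum_e\#(S_e\cap[n,n+k])$. The valuation of the denominator is the number of nonzero
terms of this sum. Hence $\nu(g_{k,f}(n))=g_p(n)$, where
\begin{equation}\label{levels}
g_p(n):=\sum_{e\ge1}h_{S_e}(n)\qquad(n\in\Z).
\end{equation}
Every lower bound for a period will come from the next lemma.

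\begin{lem}\label{drop}
Let $t\ge1$ and $p^t\nmid k+1$. Let $S$ be a union of residue classes modulo $p^t$
such that $h_S$ is not identically zero. If $p^{t-1}$ is a period of $h_S$, then $S$
contains a whole residue class modulo $p^{t-1}$.
\end{lem}

\begin{proof}
When $n$ increases by one, the interval $[n,n+k]$ loses the integer $n$ and gains the
integer $n+k+1$.

If the periodic function $h_S$ is not constant, then the set
$\{n:h_S(n+1)<h_S(n)\}$ is nonempty. This set is contained in $S$ and is invariant
under translation by $p^{t-1}$, so we are done.

If $h_S$ is constant, then it is positive, so $\#(S\cap[n,n+k])$ is constant too.
Thus $n\in S$ if and only if $n+k+1\in S$. The nonempty set $S$ is then invariant
under translation by $\gcd(p^t,k+1)$, which divides $p^{t-1}$.
\end{proof}

Next we dispose of the case $B_k=0$.

\begin{lem}\label{nec}
Let $D=a^2i_0^2$ for an integer $i_0$ with $1\le i_0\le k$. Then $f(x)=u(x)u(x+i_0)$
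for a primitive linear $u\in\Z[x]$, and $g_{k,f}$ is not eventually periodic.
\end{lem}

\begin{proof}
The roots of $f$ are rational and differ by $i_0$. Let $u$ be a primitive linear
polynomial that vanishes at the larger one. Then $u(x)u(x+i_0)$ has the same roots as
$f$, has positive leading coefficient, and is primitive by Gauss's lemma. So it equals
$f(x)$. Now $u(n+i_0)$ divides both $f(n)$ and $f(n+i_0)$, and hence divides
$g_{k,f}(n)$. Therefore $g_{k,f}$ is unbounded.
\end{proof}

\section{\bf The roots of a quadratic congruence}

To the prime $p$ we attach an element $\delta\in\Z_p$ and a bound $J$ by
\[
(\delta,J):=\begin{cases}
(0,0)&\text{if }p\mid a\text{ and }p\mid b,\\
(0,\infty)&\text{if }p\mid a\text{ and }p\nmid b,\\
(0,s)&\text{if $p\nmid a$ and $D$ is not a square in }\Z_p,\\
(\sqrt D/a,\infty)&\text{if $p\nmid a$ and $D$ is a square in }\Z_p,
\end{cases}
\]
where either square root may be taken.

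\begin{lem}\label{roots}
There is an $\alpha\in\Z_p$ with the following property. If
\[
T_j:=\{m\in\Z:\ m\equiv\alpha\ \text{ or }\ m\equiv\alpha+\delta\pmod{p^j}\},
\]
then the list of nonempty sets among $S_1,S_2,\dots$ is obtained by writing each term
of the list $(T_j)_{1\le j\le J}$ once or twice.
\end{lem}

\begin{proof}
First let $p\mid a$. If $p\mid b$, then $p\nmid c$ and every $S_e$ is empty. If
$p\nmid b$, then $f$ has a simple root modulo $p$, and hence a root $\alpha\in\Z_p$.
In $f(m)=(m-\alpha)(a(m+\alpha)+b)$ the second factor is a unit, so $S_e=T_e$.

Now let $p\nmid a$. As $\Z_p$ is compact, we can choose $\alpha\in\Z_p$ for which
$w:=\nu(f(\alpha))\le\infty$ is maximal. Then $S_e$ is empty for $e>w$. Put
$\gamma:=-f'(\alpha)/a$ and $\sigma:=\nu(\gamma)$. We have
\begin{equation}\label{taylor}
f(\alpha+y)=ay(y-\gamma)+f(\alpha),\qquad D=a^2\gamma^2-4af(\alpha).
\end{equation}
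If $r$ is the larger of $\nu(y)$ and $\nu(y-\gamma)$, then the other is
$\min(r,\sigma)$, so $\nu(y(y-\gamma))=\min(2r,r+\sigma)$. This is at least $e$
exactly when $r\ge j(e):=\max(\lceil e/2\rceil,e-\sigma)$. Hence
\begin{equation}\label{Se}
S_e=\{m\in\Z:\ m\equiv\alpha\ \text{ or }\ m\equiv\alpha+\gamma\pmod{p^{j(e)}}\}
\qquad(1\le e\le w).
\end{equation}
The sequence $j(1),j(2),\dots$ takes each positive integer value up to $\sigma$ twice
and each larger value once.

Suppose that $D$ is a square. Then the roots of $f$ lie in $\mathbb Q_p$, and in fact
in $\Z_p$, because $a$ is a unit. So $w=\infty$ and $\gamma=\pm\delta$. Replacing
$\alpha$ by the other root if necessary, we have $\gamma=\delta$, and \eqref{Se}
proves the lemma.

Suppose that $D$ is not a square. Then $f$ has no root in $\Z_p$, so $w$ is finite,
and $w\le2\sigma$ by Hensel's lemma. For $e\le w$ we get
$j(e)=\lceil e/2\rceil\le\sigma$. Thus the two classes in \eqref{Se} coincide and
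$S_e=T_{\lceil e/2\rceil}$. It remains to show that $N:=\lceil w/2\rceil$ equals $s$.

By \eqref{taylor}, $\nu(D)\ge\min(2\sigma,w+\nu(4))$. This is at least $2N-1$ for odd
$p$ and at least $2N$ for $p=2$. So $s\ge N$. Assume that $s>N$. Then $x_0:=-b/(2a)$
lies in $\Z_p$ (if $p=2$, then $D$ is even, and so is $b$), and
$f(x_0+y)=ay^2-D/(4a)$. For odd $p$ this gives $\nu(f(x_0))>2N$. For $p=2$ it shows
that $f(x_0)$ and $f(x_0+2^N)$ are multiples of $2^{2N}$ differing by $2^{2N}a$, so one
of them has valuation greater than $2N$. Since $w\le2N$, both conclusions contradict
the maximality of $w$.
\end{proof}

\section{\bf Determination of the local periods}

In this section we assume that $B_k\ne0$. Define
\begin{equation}\label{t}
\tau:=\max_{0<|i|\le k}\nu(i-\delta),\qquad t=t_p:=\min(J,\tau),
\end{equation}
where $i$ runs over integers. One of $1,\dots,p^\ell$ is congruent to $\delta$ modulo
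$p^\ell$, and $i-\delta$ divides $i(a^2i^2-D)$ in $\Z_p$. Therefore
\begin{equation}\label{bounds}
\ell\le\tau\le\nu(B_k).
\end{equation}

\begin{lem}\label{local}
The function $g_p$ is finite and periodic, and it vanishes if $t=0$. Its smallest
period is $1$ if $p^t\mid k+1$, and is $p^t$ otherwise.
\end{lem}

\begin{proof}
The function $h_{T_j}$ takes a nonzero value if and only if two distinct elements of
$T_j$ differ by at most $k$. This means that some $i$ with $0<|i|\le k$ is congruent
to $0$ or $\delta$ modulo $p^j$, that is, $j\le\max(\ell,\tau)=\tau$. So
\eqref{levels} and Lemma \ref{roots} give
\[
g_p=\sum_{j=1}^{t}\mu_jh_{T_j}\qquad\text{with }\mu_j\in\{1,2\},
\]
and no term of this sum is identically zero. The $j$th term has period $p^j$, and it
is constant if $p^j\mid k+1$. Thus we need only show that $p^{t-1}$ is not a period of
$g_p$ when $p^t\nmid k+1$.

If it were, it would also be a period of $h_{T_t}$. By Lemma \ref{drop}, $T_t$ would
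contain a residue class modulo $p^{t-1}$, which is made of $p$ classes modulo $p^t$.
But $T_t$ consists only of the classes of $\alpha$ and $\alpha+\delta$. This forces
$p=2$ and $\nu(\delta)=t-1$. In particular $\delta\ne0$, so $J=\infty$ and $t=\tau$.
Choose $i$ with $0<|i|\le k$ and $\nu(i-\delta)=t$. Then $i+\delta=(i-\delta)+2\delta$
is a sum of two $2$-adic integers of valuation $t$. Hence $\nu(-i-\delta)>\tau$,
contrary to \eqref{t}.
\end{proof}

This determines all the local periods. To compare them with $A_k$, we evaluate $t_p$.

\begin{lem}\label{value}
We have
\[
t_p=\begin{cases}
0&\text{if $p$ has type {\rm I}},\\
\ell=\nu(B_k)&\text{if $p$ has type {\rm II}},\\
\ell=\nu(B_k)-2\ell&\text{if $p$ has type {\rm III}},\\
s&\text{if $p$ has type {\rm IV}},\\
\nu(B_k)-\nu(2D)&\text{if $p$ has type {\rm V}}.
\end{cases}
\]
Moreover, if $2$ has type {\rm V}, then $\nu_2(k+1)<t_2$.
\end{lem}

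\begin{proof}
For type I we have $J=0$, and for type IV we have $J=s\le\ell\le\tau$. For type II we
have $t=\tau=\ell$, and $\nu(B_k)=\ell$ because $p\nmid a^2i^2-D$. For type III, every
$i$ with $0<|i|\le k$ satisfies $\nu(i)\le\ell<s$, so $2\nu(i)<\nu(D)$. It follows that
$\nu(i-\delta)=\nu(i)$ and $\nu(i(a^2i^2-D))=3\nu(i)$. Thus $\tau=\ell<J$ and
$\nu(B_k)=3\ell$.

Let $p$ have type V. Then $\nu(D)=2s$ and $t=\tau\ge\ell\ge s=\nu(\delta)$. If $p=2$,
the choice $i=2^s$ in \eqref{t} shows that $t>s$. So $t\ge\nu(2\delta)$ for every $p$.
Now $\nu(B_k)$ is the maximum over $0<|i|\le k$ of
\[
F(i):=\nu(i)+\nu(i-\delta)+\nu(i+\delta).
\]
If $\nu(i)>s$, then $F(i)=\nu(i)+2s\le t+2s$. If $\nu(i)\le s$, we use that one of
$i\pm\delta$ has valuation at most $\nu(2\delta)$, while the other has valuation at
most $t$. In both cases
\[
F(i)\le s+t+\nu(2\delta)=t+\nu(2D).
\]
Equality holds when $\nu(i-\delta)=t$, for then $\nu(i)\ge s$ and
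$\nu(i+\delta)\ge\nu(2\delta)$. Hence $\nu(B_k)=t+\nu(2D)$.

Finally, let $p=2$ have type V. Since $2^t\nmid\delta$, there is an integer
$i\equiv\delta\pmod{2^{t+1}}$ with $0<|i|<2^t$. By \eqref{t} we must have $|i|>k$. So
$k+1<2^t$.
\end{proof}

\section{\bf Proof of Theorem \ref{main} and two examples}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity is Lemma \ref{nec}. Assume now that $B_k\ne0$. By \eqref{bounds} and
Lemma \ref{local}, $g_p=0$ whenever $p\nmid B_k$. So $g_{k,f}$ agrees on its domain
with the periodic function $G:=\prod_{p\mid B_k}p^{g_p}$ on $\Z$, which proves the
sufficiency. The eventual periods of $g_{k,f}$ are the periods of $G$, and these are
the common periods of all the $g_p$. Lemma \ref{local} therefore gives
\begin{equation}\label{P}
P_{k,f}=\prod_{p:\ \nu_p(k+1)<t_p}p^{t_p}.
\end{equation}

We compare \eqref{P} with \eqref{A} by means of Lemma \ref{value}. First we check that
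$\nu_p(A_k)=\nu_p(P_{k,f})$ for $p\notin\mathcal R$. An odd prime dividing $\gcd(a,b)$
has type I, and a prime with $p\nmid2aD$ and $(\frac Dp)=-1$ has type IV with $s_p=0$.
For these primes $\nu_p(A_k)=0=t_p$. The other primes outside $\mathcal R$ are $2$ and
those with $p\nmid2a$ and $p\mid D$, so they are governed by \eqref{xi} and
\eqref{eta}. In both displays, every line but the last has the value
$p^{\nu_p(B_k)-t_p}$, and one of those lines applies exactly when $\nu_p(k+1)<t_p$.
(This inequality is impossible for type I, and it is automatic when $p=2$ has type V.)
Hence $\nu_p(A_k)$ is $t_p$ if $\nu_p(k+1)<t_p$ and is $0$ otherwise, in agreement
with \eqref{P}.

A prime $p\in\mathcal R$ has type II, or has type V with $\nu_p(2D)=0$. Thus
$\nu_p(A_k)=\nu_p(B_k)=t_p$. It follows that $P_{k,f}$ is obtained from $A_k$ by
removing the factor $p^{\nu_p(A_k)}$ for each $p\in\mathcal R$ with
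$\nu_p(k+1)\ge\nu_p(A_k)\ge1$. Suppose that there were two such primes $p<q$. Since
$\nu_p(B_k)\ge\ell_p$, the number $p^{\ell_p}q$ would divide $k+1$. This is impossible,
because $p^{\ell_p}q>p^{\ell_p+1}\ge k+1$.
\end{proof}

\begin{exa}
Let $f(x)=x^2+1$ and $k=4$. Then $B_4=\lcm\{5,16,39,80\}=2^4\cdot3\cdot5\cdot13$. The
primes $2$ and $3$ have type IV, with $t_2=1$ and $t_3=0$. The primes $5$ and $13$ have
type V, with $t_5=t_{13}=1$. As $k+1=5$, formula \eqref{P} gives $P_{4,f}=26$. Here
$A_4=130$, and $5$ is the exceptional prime of Theorem \ref{main}.
\end{exa}

\begin{exa}\label{ex2}
The normalization $\gcd(a,b,c)=1$ must be made before $A_k$ is computed. For the
polynomial $5x^2+5$ and $k=1$, the quotient \eqref{g} equals $25$ if
$n\equiv2\pmod5$ and equals $5$ otherwise. Its smallest period is $5$, which is the
value of $A_1$ for $x^2+1$. Inserting $a=c=5$ and $b=0$ directly into \eqref{A} would
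give $1$.
\end{exa}

\section{\bf Proof of Theorem \ref{asym}}

\begin{proof}[Proof of Theorem \ref{asym}]
If $B_k\ne0$, then $g_{k,f}$ is bounded by Theorem \ref{main}, and the result follows
from \eqref{g}. Otherwise write $f(x)=u(x)u(x+i_0)$ as in Lemma \ref{nec}, and put
$u_j:=|u(n+j)|$ for $0\le j\le k+i_0$ and large $n$. Each $f(n+i)$ with $0\le i\le k$
divides $\prod_ju_j$. Since $i_0\le k$, each $u_j$ divides one of these $f(n+i)$. Hence
\[
\lcm_j\{u_j\}\le\lcm_{0\le i\le k}\{f(n+i)\}\le\prod_ju_j.
\]
Comparing valuations shows that $\prod_ju_j/\lcm_j\{u_j\}$ divides
$\prod_{j<j'}\gcd(u_j,u_{j'})$. As $u$ is primitive, $\gcd(u_j,u_{j'})$ divides $j'-j$.
So the two outer terms above differ by a bounded factor, and each has logarithm
$(k+i_0+1)\log n+O(1)$.
\end{proof}

\end{document}
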